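\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\prp}[1]{\textsf{#1}}
\newcommand{\RM}{\mathbf{RM}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\quas}{\mathbb{Q}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\emd}{\hookrightarrow}

\title[Maehara interpolation in extensions of R-mingle]{An Elementary Approach to Maehara Interpolation in Extensions of $\mathbf{R}$-mingle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fussner and Krawczyk that precisely five quasivarieties of Sugihara algebras have the amalgamation property, and that the same five have transferable injections. The only structural facts assumed are that Sugihara algebras are locally finite and that the finite ones are subdirect products of chains. One direction amounts to extending a finite function piecewise linearly, and the other is an induction on the size of an algebra. As consequences, we recover the list of extensions of $\mathbf{R}$-mingle with the Maehara interpolation property, the equivalence of that property with the Robinson property, and its decidability for finitely based extensions.
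\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Whether a relevant logic has interpolation depends a good deal on how the question is posed. Craig interpolation for the implication connective fails in $\m{R}$, by a theorem of Urquhart \cite{Urq93}, and it fails in the constant-free logic $\RM$ of $\m{R}$-mingle as well \cite[pp.~416--417]{AB75}. Truth constants change the situation, and Marchioni and Metcalfe \cite{MM12} determined which axiomatic extensions of $\m{R}$-mingle have interpolation in their presence. One may instead keep the language free of constants and interpolate consequences, as in the \emph{Maehara interpolation property}:
\begin{equation}
\tag{\prp{MIP}}
\parbox{\dimexpr\linewidth-6em}{\strut
Whenever $\Sigma,\Gamma\vdash\alpha$ and $X=\var(\Gamma)\cap\var(\Sigma\cup\{\alpha\})$ is nonempty, some set $\Delta$ of formulas over $X$ satisfies $\Gamma\vdash\Delta$ and $\Sigma,\Delta\vdash\alpha$.\strut}
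\end{equation}
Fussner and Krawczyk \cite{FK25} proved that just five finitary extensions of $\RM$, axiomatic or not, have the \prp{MIP}. They derived this from their main algebraic theorem, which classifies the quasivarieties of Sugihara algebras with the amalgamation property.

Their proof draws on a substantial body of earlier work. To establish amalgamation for the five quasivarieties, it uses Czelakowski and Dziobiak's results on equationally definable principal meets \cite{CD90} and their classification of the quasivarieties of Sugihara algebras with relative congruence extension \cite{CD99}, together with a transfer theorem of Fussner and Metcalfe \cite{FM24} and amalgamation for odd Sugihara chains \cite{GJM20}. To exclude all others, it combines four closure lemmas with three results on the lattice of quasivarieties. One of the latter is due to Krawczyk \cite{Kra22}, and the other two rest on Blok and Dziobiak's description of the finite directly indecomposable algebras \cite{BD86}.

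The present paper gives a proof that invokes none of these results. In Section~\ref{sec:prelim} we represent finite Sugihara algebras by vectors of real numbers. Homomorphisms can then be extended piecewise linearly, which gives transferable injections directly (Lemma~\ref{lem:extend}). For the converse, the key step is Lemma~\ref{lem:split}: if a finite algebra contains a nontrivial pair $c,\neg c$ of complements, we amalgamate it with itself so as to exchange them, and recombine the two embeddings into two \emph{non-injective} homomorphisms that still separate points. This makes it possible to prove the classification (Theorem~\ref{thm:AP}) by induction on cardinality, with no information about the lattice of quasivarieties. Section~\ref{sec:logic} draws the logical consequences by means of the usual bridge theorems.

Several ingredients have precedents. The span in Lemma~\ref{lem:lift} is that of \cite[Lemma~17]{FK25}. The exchange of complements is applied to the two algebras $\Z_2\times\Z_3$ and $\Z_2\times\Z_4$ in \cite[Lemmas~15 and~16]{FK25}; what we add is the recombination \eqref{eq:recombine}, which works for every algebra with such complements. The case distinction in our induction is a coordinate form of \cite[Corollary~2.5]{BD86}, and we prove what we need of it. Lemma~\ref{lem:extend} begins with an instance of J\'onsson's lemma \cite{Jon67} and ends with the classical passage from injectivity to transferable injections (see \cite{KMPT83}); compare also the use of extensible algebras in \cite{FT25}. A densely ordered Sugihara chain appears already in \cite{Tok77}.

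\section{Preliminaries on quasivarieties and Sugihara algebras}
\label{sec:prelim}

We first fix terminology and collect the standard facts used below.

\subsection{Quasivarieties and amalgamation}

All algebras have finite type. We write $\vr(\m{M})$ and $\quas(\m{M})$ for the variety and the quasivariety generated by $\m{M}$. An algebra lies in a quasivariety as soon as its finitely generated subalgebras do, so locally finite quasivarieties are determined by their finite members. Also, \emph{every finite $\m{A}\in\quas(\m{M})$ embeds in a finite power of $\m{M}$}, where the empty power is the trivial algebra. Indeed, if no homomorphism $\m{A}\to\m{M}$ separated the elements $a\neq b$, then the quasiequation deriving $a\approx b$ from the operation tables of $\m{A}$ would hold in $\m{M}$ and fail in $\m{A}$.

Let $\Q$ be a quasivariety. A \emph{half span} in $\Q$ consists of an embedding $\varphi\colon\m{A}\emd\m{B}$ and a homomorphism $\chi\colon\m{A}\to\m{C}$ between members of $\Q$. A \emph{completion} of it consists of a homomorphism $f\colon\m{B}\to\m{D}$ and an embedding $g\colon\m{C}\emd\m{D}$ with $\m{D}\in\Q$ and $f\varphi=g\chi$. When $\chi$ is injective we speak of a \emph{span}, and a completion of a span with $f$ injective is an \emph{amalgam}. Then $\Q$ has
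\begin{itemize}
\item the \emph{transferable injections property} (\prp{TIP}) if every half span has a completion;
\item the \emph{amalgamation property} (\prp{AP}) if every span has an amalgam;
\item the \emph{relative congruence extension property} (\prp{RCEP}) if, for $\m{A}\leq\m{B}\in\Q$, each congruence of $\m{A}$ with quotient in $\Q$ is the restriction of a congruence of $\m{B}$ with quotient in $\Q$.
\end{itemize}

\begin{lemma}\label{lem:general}
Let $\Q$ be a quasivariety.
\begin{enumerate}
\item If $\Q$ has the \prp{TIP}, then it has the \prp{AP} and the \prp{RCEP}.
\item If $\Q$ is locally finite and all half spans of finite algebras in $\Q$ have completions, then $\Q$ has the \prp{TIP}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A span is a half span in two ways, and the product of the two completions is an amalgam. For the \prp{RCEP}, let $\chi$ be the quotient map and take $\ker f$.

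(2) Given a half span, introduce constants for the elements of $B$ and of $C$. A completion is a model of the axioms of $\Q$, the operation tables of $\m{B}$ and $\m{C}$, the inequations between distinct elements of $C$, and the equations $\varphi(a)\approx\chi(a)$ for $a\in A$. Any finitely many of these concern only a half span of finite subalgebras, so compactness applies.
\end{proof}

\subsection{Sugihara algebras in real coordinates}

Let $\m{S}=\langle\mathbb{R},\wedge,\vee,\cdot,\to,\neg\rangle$, where $\wedge$ and $\vee$ are minimum and maximum, $\neg x=-x$, and
\[
x\to y=\begin{cases}\neg x\vee y&\text{if }x\leq y,\\ \neg x\wedge y&\text{if }x>y,\end{cases}
\qquad\qquad x\cdot y=\neg(x\to\neg y).
\]
Thus $x\cdot y$ is whichever argument has the larger absolute value, or $x\wedge y$ in case of a tie. We have $x\to y=\neg(x\cdot\neg y)$ and $|x|=x\to x$, and
\begin{equation}\label{eq:order}
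x\to y\geq 0\iff x\leq y.
\end{equation}
Every nonempty subset of $\mathbb{R}$ closed under $\neg$ is a subuniverse. We name the following subalgebras:
\[
\begin{array}{c|c|c|c|c}
\m{S}^* & \Z & \E & \Z_{2r+1}\ (r\geq 0) & \Z_{2r}\ (r\geq 1)\\ \hline
\mathbb{R}\setminus\{0\} & \mathbb{Z} & \mathbb{Z}\setminus\{0\} & \{0,\pm1,\dots,\pm r\} & \{\pm1,\dots,\pm r\}
\end{array}
\]
The variety of \emph{Sugihara algebras} is $\SA=\vr(\Z)$. The next lemma is the only result about its structure that we assume.

\begin{lemma}[{\cite[Lemma~1.1]{BD86}}]\label{lem:classical}
$\SA$ is locally finite, and each of its finite subdirectly irreducible members is isomorphic to some $\Z_n$.
\end{lemma}

For real numbers $a,b$, write $a\prec b$ if either $a<b$ or $a=b=0$. This relation is transitive. We call a map \emph{odd} if it commutes with $\neg$.

\begin{lemma}[{cf.~\cite[Section~2]{CabPri}}]\label{lem:hom}
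Let $\m{A}\leq\m{S}$. A map $h\colon A\to\mathbb{R}$ is a homomorphism into $\m{S}$ if and only if it is odd and $x<y$ implies $h(x)\prec h(y)$.
\end{lemma}

\begin{proof}
A homomorphism $h$ is odd and isotone. If $x<y$ and $h(x)=h(y)=a$, then applying $h$ to $y\to x=\neg y\wedge x$ gives $|a|=-|a|$, so $a=0$. Conversely, a map of the stated kind preserves $\wedge$, $\vee$, and $\neg$. The same clause defines $x\to y$ and $h(x)\to h(y)$, except possibly when $h(x)=h(y)=0$, and then both clauses give $0$. So $h$ preserves $\to$, and with it multiplication.
\end{proof}

In particular, scaling by a positive real is an automorphism of $\m{S}$ and of $\m{S}^*$, and every $n$-element subalgebra of $\m{S}$ is isomorphic to $\Z_n$. Hence $\quas(\m{S}^*)=\quas(\E)$ and, by Lemma~\ref{lem:classical}, $\quas(\m{S})=\SA$.

Call a finite subalgebra of $\m{S}^n$ \emph{normalized} if its greatest element is $\top=(1,\dots,1)$. Its least element is then $\bot=\neg\top$, and it lies in the cube $[-1,1]^n$. Every finite Sugihara algebra has a normalized copy: embed it in a finite power of $\m{S}$, delete the coordinates that vanish identically, and rescale the others.

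Finally, with $p\leftrightarrow q$ standing for $(p\to q)\wedge(q\to p)$, consider the Dugundji formulas\footnote{Here $\delta_n$ has $n+1$ variables. For $n\geq2$, the formula printed as $\delta_n$ in \cite{FK25} has $n$ variables and is our $\delta_{n-1}$; the axioms in \cite[Theorem~2]{FK25} should be read with the present indexing.}
\[
\delta_n=\bigvee_{0\leq i<j\leq n}(p_i\leftrightarrow p_j).
\]

\begin{lemma}[{cf.~\cite{Dunn70}}]\label{lem:small}
For $n\in\{1,2,3\}$, we have $\quas(\Z_n)=\vr(\Z_n)$. This class is defined within $\SA$ by $\delta_n\approx|\delta_n|$, and it contains $\Z_m$ only for $m\leq n$.
\end{lemma}

\begin{proof}
By \eqref{eq:order} and the pigeonhole principle, $\Z_m$ satisfies the equation exactly when $m\leq n$. For $2\leq m\leq n\leq 3$ we have $\Z_m\leq\Z_n$, so Lemma~\ref{lem:classical} places every finite Sugihara algebra satisfying the equation in $\quas(\Z_n)$.
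\end{proof}

\section{Amalgamation in quasivarieties of Sugihara algebras}
\label{sec:AP}

We treat the positive half of the classification first. Throughout, subscripts on vectors and on vector-valued maps denote coordinates.

\begin{lemma}\label{lem:extend}
Let $\m{M}\in\{\Z_1,\Z_2,\Z_3,\m{S}^*,\m{S}\}$. If $\m{A}\leq\m{M}^n$ is finite, then every homomorphism $h\colon\m{A}\to\m{M}$ extends to a homomorphism $\m{M}^n\to\m{M}$. Consequently, $\quas(\m{M})$ has the \prp{TIP}.
\end{lemma}

\begin{proof}
We may assume $n\geq 1$. The map $h$ factors through one of the projections $\pi_i$. Otherwise, for each $i$ there are $x^i,y^i\in A$ that agree in coordinate $i$ and satisfy $h(x^i)>h(y^i)$. By \eqref{eq:order}, the element $d=\bigvee_i(x^i\to y^i)$ then has no negative coordinate, while $h(d)<0$. This is absurd, since $d=|d|$ gives $h(d)=|h(d)|$.

So $h=k\pi_i$ for some $i$ and some homomorphism $k\colon\pi_i[\m{A}]\to\m{M}$, and it suffices to extend $k$ to an endomorphism of $\m{M}$. If $M\subseteq\{-1,0,1\}$, then $k$, being odd and isotone, is the inclusion or is constantly $0$; extend it by the identity or the zero map. If $\m{M}$ is $\m{S}$ or $\m{S}^*$, add $(0,0)$ to the graph of $k$, join consecutive points by line segments, and continue with slope $1$ at both ends. By Lemma~\ref{lem:hom}, each piece of this odd function is strictly increasing or identically $0$, and therefore the function is an endomorphism of $\m{S}$. When $\m{M}=\m{S}^*$, no piece is identically $0$, so the function maps $\m{S}^*$ into itself.

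Now take a half span $\m{A}\leq\m{B}$, $\chi\colon\m{A}\to\m{C}$ of finite algebras in $\quas(\m{M})$. We may suppose $\m{B}\leq\m{M}^n$ and $\m{C}\leq\m{M}^m$. Extending each coordinate of $\chi$ gives a homomorphism $\m{B}\to\m{M}^m$ which, with the inclusion of $\m{C}$, is a completion. Lemma~\ref{lem:general}(2) yields the \prp{TIP}.
\end{proof}

For the converse we use the \prp{AP} twice, once to lengthen chains and once to decompose algebras. By local finiteness, an amalgam of finite Sugihara algebras can be cut down to a finite one, so we may always take it to be a subalgebra of some $\m{S}^m$.

\begin{lemma}\label{lem:lift}
Let $\Q\subseteq\SA$ be a quasivariety with the \prp{AP}, and let $n\geq 2$. If $\Z_4,\Z_n\in\Q$, then $\Z_{n+2}\in\Q$.
\end{lemma}

\begin{proof}
Let $r=\max Z_n$. Then $\Z_{n+2}$ is the union of $\Z_n$ and the copy $\{\pm r,\pm(r+1)\}$ of $\Z_4$. Amalgamating these over their intersection $\{\pm r\}$ gives $\m{D}\in\Q$, with $\m{D}\leq\m{S}^m$, and a map $f\colon Z_{n+2}\to D$ that is an embedding on each of them. Any two consecutive elements $x<y$ of $\Z_{n+2}$ lie together in one of the two subalgebras, so $f(x)<f(y)$ and $f_j(x)\prec f_j(y)$ for all $j$. By transitivity this holds for all $x<y$. As $f$ is odd, Lemma~\ref{lem:hom} shows that it is an embedding.
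\end{proof}

\begin{lemma}\label{lem:split}
Let $\Q\subseteq\SA$ be a quasivariety with the \prp{AP}, and let $\m{A}\leq\m{S}^n$ be a normalized member of $\Q$. If $A$ contains a vertex $c\in\{-1,1\}^n$ other than $\bot$ and $\top$, then $\m{A}$ embeds in a product of two members of $\Q$, each with fewer elements than $\m{A}$.
\end{lemma}

\begin{proof}
The subalgebra $\{\bot,c,\neg c,\top\}$ is a copy of $\Z_2\times\Z_2$, so it has an automorphism exchanging $c$ and $\neg c$. Amalgamating two copies of $\m{A}$ along this automorphism gives $\m{D}\in\Q$, with $\m{D}\leq\m{S}^m$, and embeddings $f,g\colon\m{A}\emd\m{D}$ that agree on $\bot$ and $\top$ and satisfy $g(c)=\neg f(c)$. Define $h,k\colon A\to D$ by
\begin{equation}\label{eq:recombine}
\begin{aligned}
h(x)&=f(x\wedge c)\vee g(x\wedge c),\\
k(x)&=f(x\wedge\neg c)\vee g(x\wedge\neg c).
\end{aligned}
\end{equation}
Fix a coordinate $j$ and put $u=f_j(\top)=g_j(\top)$. Both $f_j$ and $g_j$ take values in $[-u,u]$, and $f_j(c)=\pm u$ because $|c|=\top$. If $f_j(c)=u$, then $g_j(c)=-u$, and \eqref{eq:recombine} reduces to $h_j=f_j$ and $k_j=g_j$. If $f_j(c)=-u$, it reduces to $h_j=g_j$ and $k_j=f_j$.

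Thus $\langle h,k\rangle\colon A\to D\times D$ is just the embedding $\langle f,g\rangle$ with its real coordinates permuted. It follows that $h$ and $k$ are homomorphisms and that $\m{A}$ embeds in $h[\m{A}]\times k[\m{A}]$. Both factors belong to $\Q$, being subalgebras of $\m{D}$. Both are smaller than $\m{A}$, since $h(c)=h(\top)$ and $k(\neg c)=k(\top)$.
\end{proof}

We can now prove the classification of Fussner and Krawczyk \cite[Theorem~1]{FK25}.

\begin{theorem}\label{thm:AP}
A quasivariety of Sugihara algebras has the \prp{AP} if and only if it is one of the five distinct classes $\vr(\Z_1)$, $\vr(\Z_2)$, $\vr(\Z_3)$, $\quas(\E)$, and $\SA$.
\end{theorem}

\begin{proof}
These are the classes $\quas(\m{M})$ of Lemma~\ref{lem:extend}, so they have the \prp{TIP} and hence the \prp{AP}. They are distinct by Lemma~\ref{lem:small} and because $\Z_3\notin\quas(\E)$, as $\neg$ has no fixed point in $\E$.

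Conversely, let $\Q\subseteq\SA$ be a nontrivial quasivariety with the \prp{AP}. The bounds of any nontrivial finite member form a copy of $\Z_2$, so $\Z_2\in\Q$. Put
\[
\m{M}=\begin{cases}
\Z_2&\text{if }\Z_3\notin\Q\text{ and }\Z_4\notin\Q,\\
\Z_3&\text{if }\Z_3\in\Q\text{ and }\Z_4\notin\Q,\\
\m{S}^*&\text{if }\Z_3\notin\Q\text{ and }\Z_4\in\Q,\\
\m{S}&\text{if }\Z_3\in\Q\text{ and }\Z_4\in\Q.
\end{cases}
\]
By Lemma~\ref{lem:lift}, all finite subalgebras of $\m{M}$ lie in $\Q$, so $\quas(\m{M})\subseteq\Q$. For the reverse inclusion, we show by induction on cardinality that each finite $\m{A}\in\Q$ lies in $\quas(\m{M})$. We may take $\m{A}\leq\m{S}^n$ to be nontrivial and normalized. If $A$ contains a vertex other than $\bot$ and $\top$, then Lemma~\ref{lem:split} and the inductive hypothesis give $\m{A}\in\quas(\m{M})$.

Suppose then that it does not. For $x\in A$, the element $x\cdot\top\in A$ is the vertex that has $-1$ in exactly the coordinates where $x$ does. Hence $\bot$ is the only element of $A$ with a coordinate equal to $-1$ and, by negation, $\top$ is the only one with a coordinate equal to $1$. Therefore
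\[
B:=A\setminus\{\bot,\top\}=A\cap(-1,1)^n,
\]
and this set is closed under the operations.

If $B$ contains no nonzero vector, then $\m{A}$ is a copy of $\Z_2$ or $\Z_3$, and it embeds in $\m{M}$ by the choice of $\m{M}$. Otherwise, pick a nonzero $b\in B$. By Lemma~\ref{lem:hom}, applied in each coordinate, the odd map with $1\mapsto|b|$ and $2\mapsto\top$ embeds $\Z_4$ in $\m{A}$. So $\m{M}$ is $\m{S}^*$ or $\m{S}$. The inductive hypothesis embeds $\m{B}$ in some $\m{M}^m$, $m\geq 1$, and after rescaling the image lies in $(-1,1)^m$. Extend this embedding to $A$ by sending $\bot$ and $\top$ to the constant vectors $-1$ and $1$. The extension is injective and preserves $\wedge$, $\vee$, and $\neg$. It also preserves multiplication, and hence $\to$, because in either cube $\bot\cdot\top=\bot$, while $x\cdot\bot=\bot$ and $x\cdot\top=\top$ for every interior point $x$. Thus $\m{A}\in\quas(\m{M})$.
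\end{proof}

Since the five classes were shown to have the \prp{TIP}, Lemma~\ref{lem:general}(1) gives the following.

\begin{corollary}\label{cor:TIP}
For quasivarieties of Sugihara algebras, the \prp{AP} is equivalent to the \prp{TIP} and implies the \prp{RCEP}.
\end{corollary}

\section{From transferable injections to interpolation}
\label{sec:logic}

By an \emph{extension} of $\RM$ we mean a finitary, substitution-invariant consequence relation in the same language that contains $\vdash_{\RM}$. The logic $\RM$ is algebraized by $\SA$, a formula $\alpha$ being translated as the equation $\alpha\approx|\alpha|$; see \cite{BP89}. Its extensions therefore correspond bijectively to the subquasivarieties of $\SA$. In a subalgebra of $\m{S}^n$, the designated elements are the vectors with no negative coordinate.

A logic has the \emph{Robinson property} (\prp{RP}) if any two of its theories, over sets of variables $X$ and $Y$ with $X\cap Y\neq\emptyset$, that contain the same formulas over $X\cap Y$ are the restrictions of a single theory over $X\cup Y$. We use two general bridge theorems for algebraizable logics, stated here for the case at hand.

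\begin{lemma}[{\cite[Theorem~2.2]{Cze85}, \cite[Corollary~5.28]{CP99}}]\label{lem:bridge}
An extension of $\RM$ has the \prp{MIP} if and only if its quasivariety has the \prp{TIP}. It has the \prp{RP} if and only if its quasivariety has the \prp{AP}.
\end{lemma}

This gives the logical form of the classification \cite[Proposition~24 and Theorem~2]{FK25}.

\begin{theorem}\label{thm:MIP}
The \prp{MIP} and the \prp{RP} are equivalent for extensions of $\RM$, and they hold for precisely the following five:
\begin{enumerate}
\item $\RM$;
\item $\RM$ with the axiom $\delta_1$ (the trivial logic);
\item $\RM$ with the axiom $\delta_2$ (classical logic);
\item $\RM$ with the axiom $\delta_3$;
\item $\RM$ with the rule $\alpha,\neg\alpha\vee\beta\vdash\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:AP}, Corollary~\ref{cor:TIP}, and Lemmas~\ref{lem:small} and~\ref{lem:bridge}, we need only check that the rule in (5) defines $\quas(\m{S}^*)$. It holds in $\m{S}^*$, since $a>0$ and $\max(-a,b)>0$ imply $b>0$.

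Conversely, let $\m{A}$ be a finite Sugihara algebra validating the rule, and represent it as a subalgebra of $\m{S}^n$ with $n$ least possible. Suppose that $a_i=0$ for some $a\in A$ and some $i$. As coordinate $i$ cannot be deleted, there are $x,y\in A$ that differ only there, say with $x_i>y_i$. By \eqref{eq:order}, the vector $b=x\to y$ is negative in coordinate $i$ and in no other. So $|a|$ and $\neg|a|\vee b$ are designated while $b$ is not, a contradiction. Hence $\m{A}\leq(\m{S}^*)^n$.
\end{proof}

The basis given for (5) in \cite{FK25} also includes the rule $\alpha,\neg\alpha\vdash\beta$. That rule holds in $\m{S}^*$, so the two bases define the same logic. Decidability now follows from local finiteness, as it does in \cite[Theorem~3]{FK25}.

\begin{corollary}
Given finitely many rules, one can decide whether the extension of $\RM$ by these rules has the \prp{MIP}. Likewise, the \prp{AP} is decidable for finitely based subquasivarieties of $\SA$.
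\end{corollary}

\begin{proof}
To compare a finite basis with the five bases above, it suffices to decide whether a quasiequation in $r$ variables follows, within $\SA$, from finitely many others. This can be tested on the quotients of the free $r$-generated Sugihara algebra. Every $r$-generated subalgebra of $\Z$ embeds in $\Z_{2r+1}$, so that free algebra is the finite, computable algebra of $r$-ary term functions of $\Z_{2r+1}$.
\end{proof}

\end{document}
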